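\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\PQ}{\P_Q}
\newcommand{\PQp}{\P_{Q^\perp}}
\newcommand{\PT}{\P_T}
\newcommand{\PTp}{\P_{T^\perp}}
\newcommand{\PO}{\P_\Omega}
\newcommand{\POp}{\P_{\Omega^\perp}}
\newcommand{\PG}{\P_\Gamma}
\newcommand{\PGp}{\P_{\Gamma^\perp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\title{The Phase Transition of Principal Component Pursuit\\ with Reduced Linear Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many random linear measurements Principal Component Pursuit needs to separate an incoherent $m\times n$ matrix of rank $r$ from randomly signed errors of density $\rho$. With the best weighting factor, recovery has a sharp transition at $mn\,\psi(\rho)+2r(m+n+\sqrt{mn})$ measurements, where $\psi$ is the Donoho--Tanner function. The density may tend to zero or to one. The rank may be as large as a constant times $(1-\rho)^2\log(e/\rho)\,n/(\mu\log m)$, which is of optimal order and gains a logarithmic factor even for fully observed data. For deterministic measurements that discard a $\nu$-coherent subspace of dimension $p$, we show that $\nu pr\lesssim n/\sqrt m$ suffices at constant error density, and that this cannot be improved.
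\end{abstract}

\section{Introduction}

Many data matrices have low rank apart from gross errors in some of their entries. Given such a matrix $L_0+S_0\in\R^{m\times n}$, with $n\le m$, Principal Component Pursuit (PCP) \cite{CLMW,CSPW} estimates the low-rank part $L_0$ and the sparse part $S_0$ by minimizing $\|L\|_*+\lambda\|S\|_1$ subject to $L+S=L_0+S_0$. Cand\`es, Li, Ma and Wright \cite{CLMW} proved that the estimate is exact when $L_0$ is $\mu$-incoherent of rank $r\lesssim n/(\mu\log^2m)$ and a small constant fraction of the entries is corrupted at random.

Often only part of this information is available. In compressive sensing one records few linear measurements by design. In image rectification and alignment \cite{TILT,RASL}, linearizing an unknown deformation determines the data only modulo the span of $p$ Jacobians. Both situations lead to the program
\begin{equation}
\min_{L,S}\ \|L\|_*+\lambda\|S\|_1\quad\mathrm{s.t.}\quad \PQ(L+S)=\PQ(L_0+S_0),
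\label{eqn:cpcp}
\end{equation}
where $Q$ is a subspace of dimension $q=mn-p$.

Ganesh, Min, Wright and Ma \cite{GMWM} showed that, for random $Q$, the guarantee of \cite{CLMW} survives the loss of $p=O(n)$ measurements. They also treated deterministic subspaces of fixed codimension. A companion paper \cite{WGMM} showed that $q\gtrsim(\rho mn+mr)\log^2m$ random measurements suffice, where $\rho$ is the error density. That bound exceeds $mn$ when $\rho$ is constant. In this paper we locate the threshold for $q$, including its leading constant, over a range of ranks that is optimal up to a constant. We also find the correct order of $p$ in the deterministic model.

\subsection{Notation}

Let $L_0=U\Sigma V^*$ be a reduced singular value decomposition, with rank $r\ge1$, and let $T=\{UA^*+BV^*\}$ be the tangent space at $L_0$. Put $\Xi=\mathrm{sgn}(S_0)$. The symbol $\Omega$ denotes both the support of $S_0$ and the space of matrices supported there, and $k$ is the size of the support. We write $\P_S$ for the orthogonal projection onto a subspace $S$. The norms $\|\cdot\|$, $\|\cdot\|_*$, $\|\cdot\|_F$ are the spectral, nuclear and Frobenius norms, while $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise. Recall that $\|\PTp M\|\le\|M\|$.

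Throughout, $g$ is a standard normal variable, $G$ is an $m\times n$ standard Gaussian matrix independent of $\Xi$, and $\E_G$ is expectation over $G$ alone. The letters $C,c$ denote positive numerical constants, and $\asymp$ means equality up to such constants. We abbreviate
$$N=mn,\qquad s=\sqrt m+\sqrt n,\qquad u=40\log m.$$
The program \eqref{eqn:cpcp} \emph{succeeds} if $(L_0,S_0)$ is its unique solution, and \emph{fails} otherwise.

\subsection{Main Assumptions}

We work in the model of \cite{GMWM}. The entries of $\Xi$ are independent, equal to $+1$ and $-1$ with probability $\rho/2$ each, and zero otherwise. The magnitudes of the errors are arbitrary. The fixed matrix $L_0$ is \emph{$\mu$-incoherent}:
\begin{equation}
\max_i\|U^*e_i\|_2^2\le\frac{\mu r}{m},\qquad \max_j\|V^*e_j\|_2^2\le\frac{\mu r}{n},\qquad \|UV^*\|_\infty\le\sqrt{\frac{\mu r}{mn}}.
\label{eqn:mu}
\end{equation}
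A subspace $S$ is \emph{$\gamma$-constrained} if $\|\P_Se_ie_j^*\|_F^2\le\gamma$ for all $i,j$. It is \emph{$\nu$-coherent} if it has an orthonormal basis $\{B_i\}$ with $\|B_i\|^2\le\nu/n$. There are two models for the measurements.
\begin{itemize}
\item {\bf Random subspace model.} $Q$ is uniformly distributed among subspaces of dimension $q$ and is independent of $S_0$.
\item {\bf Deterministic subspace model.} $Q^\perp$ is a fixed $\nu$-coherent subspace of dimension $p$.
\end{itemize}

\subsection{Main Results}

For $\rho\in(0,1)$, set
$$\theta=1-\rho,\qquad \kappa=(1-\rho)^2\log(e/\rho).$$
Let $h_i(x)=\E(|g|-x)_+^i$ for $i=1,2$. The Donoho--Tanner threshold for $\ell_1$ minimization \cite{DT}, in the form given in \cite{ALMT}, is
$$\psi=\psi(\rho)=\min_{x\ge0}\ \{\rho(1+x^2)+\theta h_2(x)\}.$$
The minimizer $\tau=\tau(\rho)$ is the unique positive root of
\begin{equation}
\rho\tau=\theta h_1(\tau).
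\label{eqn:tau}
\end{equation}
Finally, define
$$d=2r(m+n+\sqrt{mn}),\quad q_\star=N\psi+d,\quad \Delta=\min\{q_\star,N-q_\star\},\quad \lambda_\star=\frac{\tau}{\theta s}.$$

\begin{thm}[\bf Random Reduction]
\label{thm:random}
For every $\epsilon\in(0,1/2]$ there is $c_\epsilon>0$ with the following property. Suppose that $Q$ follows the random subspace model, that $m^{-2}\le\rho<1$, and that
\begin{equation}
r\le c_\epsilon\,\frac{\kappa\,n}{\mu\log m}.
\label{eqn:rank}
\end{equation}
Then $0<q_\star<N$, and with probability at least $1-m^{-10}$:
\begin{enumerate}
\item if $q\ge q_\star+\epsilon\Delta$, then \eqref{eqn:cpcp} succeeds with $\lambda=(1-\epsilon/5)\lambda_\star$;
\item if $q\le q_\star-\epsilon\Delta$, then \eqref{eqn:cpcp} fails for every $\lambda>0$.
\end{enumerate}
\end{thm}

Thus both the number of measurements needed and the number that can be discarded are determined up to a factor $1\pm\epsilon$. There is no restriction on the aspect ratio. For example, when $\rho=0.1$ the threshold is about $0.33\,mn$. For every fixed $\rho<1$, a positive fraction of all $mn$ measurements can be discarded. The weight used in \cite{GMWM,WGMM} admits the following guarantee.

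\begin{cor}
\label{cor:fixed}
There are numerical constants $C_r,C_q,\rho_0>0$ such that, in the random subspace model, \eqref{eqn:cpcp} succeeds with $\lambda=m^{-1/2}$ with probability at least $1-m^{-10}$ whenever
$$r\le C_r\frac{n}{\mu\log m},\qquad \rho\le\rho_0,\qquad q\ge C_q(\rho mn+mr)\log\frac{1}{\rho+r/n}.$$
The last condition holds, in particular, for all $p\le mn/2$.
\end{cor}

This improves Theorem 1 of \cite{GMWM} from $p=O(n)$ to $p\le mn/2$, and it replaces the factor $\log^2m$ in the measurement bound of \cite{WGMM} by $\log(1/(\rho+r/n))$. It also gains a factor $\log m$ in the rank over both papers.

The case $q=N$ of Theorem \ref{thm:random} concerns PCP itself. To our knowledge it is new there as well: the guarantees of \cite{CLMW}, and those for dense errors in \cite{Dense,CJSC}, carry at least two logarithmic factors. For matrix completion without errors, the corresponding extra logarithm was recently removed by Hariri \cite{Hariri} and by Yan et al.\ \cite{Yan}, using different methods. Tanner and Vary \cite{TV} recover low-rank plus sparse matrices with arbitrary support from $O((mr+k)\log(mn/k))$ measurements, but require $\mu r\lesssim\rho^{-1/2}$.

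The closest result on the location of the transition is due to McCoy and Tropp \cite{MT}, building on \cite{ALMT}. They showed that convex demixing has its threshold at the sum of the statistical dimensions of the components, \emph{provided the components are rotated independently at random} in the ambient space $\R^{N}$. No such rotation is present in \eqref{eqn:cpcp}. Here $N\psi$ and $d$ are, to leading order, the statistical dimensions of the sparse and low-rank parts \cite{ALMT,DG}. Theorem \ref{thm:random} therefore says that their sum rule holds under incoherence alone.

Our second result concerns a fixed subspace.

\begin{thm}[\bf Deterministic Reduction]
\label{thm:det}
There are numerical constants $C_r,\rho_0>0$ with the following property. Suppose that $Q^\perp$ follows the deterministic subspace model, that $m^{-2}\le\rho\le1-m^{-1/3}$, and that
$$r\le C_r\min\left\{\frac{\sqrt\kappa\,n}{\nu p\sqrt m},\ \frac{\kappa\,n}{\mu\log m}\right\}.$$
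Then \eqref{eqn:cpcp} succeeds with $\lambda=\lambda_\star/2$ with probability at least $1-m^{-10}$. For every $\rho\le\rho_0$, the same holds with $\lambda=m^{-1/2}$ and with $\kappa$ replaced by $1$.
\end{thm}

Theorem 2 of \cite{GMWM} keeps $p$, $\nu$ and the aspect ratio fixed, and also requires $r\lesssim(n/\mu)^{1/3}$. None of these restrictions is needed. The conditions that remain are necessary.

\begin{thm}[\bf Limits of Recovery]
\label{thm:limits}
Let $\rho\in(0,1)$.
\begin{enumerate}
\item Let $l\ge2$ be even, with $l\le\log m/(2\kappa)$ and $rl\le n$. There is a rank-$r$ matrix $L_0$, incoherent with $\mu=2n/(rl)$, for which \eqref{eqn:cpcp} fails for all $Q$ and all $\lambda$ with probability at least $1-\exp(-m^{1/4}/2)$.
\item Let $L_0$ be any matrix of rank $r$. Suppose that $\rho m\ge8$, $\nu\ge32$, $p\le n/2$, and $\nu pr\ge100\,n/\sqrt{\rho m}$. There is a $\nu$-coherent subspace $Q^\perp$ of dimension $p$ for which \eqref{eqn:cpcp} fails for all $\lambda$ whenever $k>\rho N/2$.
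\end{enumerate}
\end{thm}

When $4\kappa\le\log m\le2\kappa n$, the largest admissible $l$ in part 1 gives $\mu r\le8\kappa n/\log m$. Hence \eqref{eqn:rank} has the right order, including its dependence on $\rho$. (For larger $\kappa$ it allows $\mu r\asymp n$, and for smaller $\kappa$ it is void.) Part 2 shows that Theorem \ref{thm:det} has the right order for each fixed $\rho$. It also addresses a question left open in \cite{GMWM}, namely whether $p$ may grow linearly in $n$ in the deterministic model. Under $\nu$-coherence alone it may not: for square matrices of rank one and bounded $\nu$, the limit is $p\asymp\sqrt n$.

\begin{remark}
We do not determine the best constant in \eqref{eqn:rank}, nor the exact threshold for a prescribed weight such as $m^{-1/2}$. We also do not treat ranks proportional to $n$ at constant $\rho$. By Theorem \ref{thm:limits}, that regime requires more than \eqref{eqn:mu}.
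\end{remark}

\paragraph{Organization.} Section \ref{sec:dual} gives conditions for success and failure. Section \ref{sec:strategy} describes the dual certificate and states the three main lemmas. Sections \ref{sec:random}, \ref{sec:det} and \ref{sec:limits} prove Theorems \ref{thm:random}, \ref{thm:det} and \ref{thm:limits}, respectively.

\section{Existence of Dual Certificate}
\label{sec:dual}

A \emph{certificate} is a common subgradient $\Lambda$ of $\|\cdot\|_*$ at $L_0$ and of $\lambda\|\cdot\|_1$ at $S_0$. Explicitly,
$$\PT\Lambda=UV^*,\qquad\|\PTp\Lambda\|\le1,\qquad\PO\Lambda=\lambda\Xi,\qquad\|\POp\Lambda\|_\infty\le\lambda.$$
It is \emph{strict} if both inequalities are strict. The next two lemmas are standard; see \cite[Lemma 1]{GMWM} and \cite[Section 2]{CLMW}.

\begin{lemma}
\label{lem:dual}
If \eqref{eqn:cpcp} succeeds, then $Q$ contains a certificate. Conversely, it succeeds if $Q$ contains a strict certificate and the subspaces $T$, $\Omega$, $Q^\perp$ are linearly independent.
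\end{lemma}
\begin{proof}
The first claim is the first-order optimality condition. For the second, let $H_L+H_S\in Q^\perp$. Since $\ip{\Lambda}{H_L+H_S}=0$, moving to $(L_0+H_L,S_0+H_S)$ raises the objective by at least
$$(1-\|\PTp\Lambda\|)\|\PTp H_L\|_*+(\lambda-\|\POp\Lambda\|_\infty)\|\POp H_S\|_1.$$
This vanishes only if $H_L\in T$ and $H_S\in\Omega$. Independence then gives $H_L=H_S=0$.
\end{proof}

\begin{lemma}
\label{lem:trim}
If \eqref{eqn:cpcp} succeeds for $S_0$, it succeeds for every $S_0'$ obtained by setting entries of $S_0$ to zero. Hence a guarantee of success at density $\rho$ applies at all smaller densities, with the same $\lambda$.
\end{lemma}
\begin{proof}
Suppose $(L,S)$ is feasible for $S_0'$ and no worse than $(L_0,S_0')$. Then $(L,S+S_0-S_0')$ is feasible for $S_0$ and no worse than $(L_0,S_0)$, because $\|S_0\|_1=\|S_0'\|_1+\|S_0-S_0'\|_1$. So $(L,S)=(L_0,S_0')$.
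\end{proof}

For random $Q$ we use conic geometry, as in \cite{CRPW,ALMT}. Put $\Phi(H)=2\ip GH-\|H\|_F^2$. The \emph{statistical dimension} of a convex cone $\D$ is
$$\delta(\D)=\E_G\sup_{H\in\D}\Phi(H).$$
The supremum equals the squared norm of the projection of $G$ onto the closure of $\D$.

\begin{fact}[{\cite[Theorem 7.1]{ALMT}}]
\label{fact:kin}
Let $\D$ be a fixed closed convex cone, let $Q$ be uniformly random of dimension $q$, and let $w=|q-\delta(\D)|>0$. Except with probability
$$4\exp\left(-\frac{w^2}{8(\delta(\D)+w)}\right),$$
we have $Q^\perp\cap\D=\{0\}$ if $q>\delta(\D)$, and $Q^\perp\cap\D\ne\{0\}$ if $q<\delta(\D)$.
\end{fact}

Closedness is not needed in the second case. Indeed, one can apply the fact to the polyhedral cones generated by initial segments of a dense sequence in $\D$, whose statistical dimensions increase to $\delta(\D)$. We use the cones
\begin{align*}
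\D_\lambda&=\{H:\ip\Lambda H\le0\text{ for every certificate }\Lambda\},\\
\D_S&=\{H:\ip\Xi H+\|\POp H\|_1\le0\},\\
\D_L&=\{0\}\cup\{H:\ip{UV^*}H+\|\PTp H\|_*<0\}.
\end{align*}

\begin{lemma}
\label{lem:cones}
If $T\cap\Omega=\{0\}$, a strict certificate exists, and $Q^\perp\cap\D_\lambda=\{0\}$, then \eqref{eqn:cpcp} succeeds. If $Q^\perp\cap(\D_S+\D_L)\ne\{0\}$, then it fails for every $\lambda$.
\end{lemma}
\begin{proof}
If a feasible perturbation $(H_L,H_S)$ does not raise the objective, the subgradient inequality puts $H_L+H_S$ in $Q^\perp\cap\D_\lambda$. Thus $H_L+H_S=0$, and Lemma \ref{lem:dual}, applied with $Q=\R^{m\times n}$, gives $H_L=H_S=0$. For the second claim, note that $\D_S$ and $\D_L$ are defined by the directional derivatives of the two norms, and that $\|\cdot\|_1$ is piecewise linear. A small step along $(H_L,H_S)\in\D_L\times\D_S$ therefore raises neither norm. It is feasible when $H_L+H_S\in Q^\perp$.
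\end{proof}

\section{Proof Strategy}
\label{sec:strategy}

From now through Section \ref{sec:det}, we assume $m^{-2}\le\rho<1$. In place of \eqref{eqn:mu} and \eqref{eqn:rank}, we need only the following conditions, for a small $\alpha>0$:
\begin{align}
\max_{i,j}\{\|U^*e_i\|_2^2,\|V^*e_j\|_2^2\}&\le\alpha^2\kappa/\log m,\label{eqn:A1}\\
\|UV^*\|_\infty&\le\alpha\theta\lambda.\label{eqn:A2}
\end{align}
Since $\log(e/\rho)\le4\log m$, condition \eqref{eqn:A1} gives
\begin{equation}
r/n\le\alpha^2\kappa/\log m\le4\alpha^2\theta^2.
\label{eqn:small}
\end{equation}
In particular, \emph{taking $\alpha$ small forces $m$ and $n$ to be large}. We use this without further comment. Condition \eqref{eqn:A1} also shows that $T$ is $(2\alpha^2\kappa/\log m)$-constrained.

To bound $\delta(\D_\lambda)$ from above, we construct a positive multiple of a certificate close to $G$, in three steps.
\begin{enumerate}
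\item \emph{The sparse constraints.} Let $X$ equal $\tau\Xi$ on $\Omega$, and let $X_{ij}$ be $G_{ij}$ clipped to $[-\tau,\tau]$ off $\Omega$. Then $\E\|G-X\|_F^2=N\psi$.
\item \emph{The low-rank constraints.} Replace $\PT X$ by a multiple of $UV^*$. This change costs at most about $d$ in squared distance. It is small entrywise, but it disturbs the values on $\Omega$.
\item \emph{Correction.} Restore the values on $\Omega$ by a matrix in $T^\perp$.
\end{enumerate}

The third step replaces the golfing scheme \cite{Gross} and the Neumann series used in \cite{CLMW,GMWM}. It rests on the following lemma. The lemma holds for all matrices $E$ simultaneously, so $E$ may depend on $\Omega$ and no sample splitting is needed.

\begin{lemma}
\label{lem:correct}
Let $\Gamma$ be a fixed subspace such that $\Gamma^\perp$ is $\gamma$-constrained, with $\gamma\le\tau^2/(16u)$. With probability at least $1-4m^{-18}$, we have $\Gamma^\perp\cap\Omega=\{0\}$, and every matrix $E$ can be written as $E=F+W$ with $F\in\Omega^\perp$, $W\in\Gamma$, and
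$$\|F\|_\infty\le b,\qquad\|W\|\le12\,b/\lambda_\star,\qquad\|W\|_F\le6\,b\sqrt{\rho N+u},$$
where $b=2\|E\|_\infty/\theta$.
\end{lemma}

The two sides of the transition come from the next two lemmas. In each, $\eta\in(0,1/2]$ is given and $\alpha$ is sufficiently small in terms of $\eta$. We write $d_\lambda=r(m+n+\tau^2/\lambda^2)$.

\begin{lemma}
\label{lem:upper}
Assume \eqref{eqn:A1}, \eqref{eqn:A2}, and $0<\lambda\le(1-\eta)\lambda_\star$. With probability at least $1-m^{-11}$, we have $T\cap\Omega=\{0\}$, a strict certificate exists, and
$$\delta(\D_\lambda)\le N\psi+(1+\eta/2)d_\lambda+\eta\Delta/2.$$
\end{lemma}

\begin{lemma}
\label{lem:lower}
Assume \eqref{eqn:A1}. With probability at least $1-m^{-11}$,
$$\delta(\D_S+\D_L)\ge q_\star-\eta\Delta/2.$$
\end{lemma}

\section{Random Reduction: Proof of Theorem \ref{thm:random}}
\label{sec:random}

\subsection{Preliminaries}

When no argument is shown, $h_1$ and $h_2$ are evaluated at $\tau$.

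\begin{lemma}
\label{lem:scalar}
Uniformly over $\rho\in(0,1)$:
\begin{enumerate}
\item $\tau^2\asymp\kappa$ and $\theta\asymp\min\{1,\tau\}$; hence $\tau/\theta\asymp1+\tau$ and $1+\tau^2\asymp\log(e/\rho)$;
\item $h_2\le3h_1=3\rho\tau/\theta$; hence $\psi\le C\rho\log(e/\rho)$;
\item $1-\psi\ge\max\{\rho\tau^2,c\theta^2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $h_1(x)=2\int_0^\infty z\varphi(x+z)\,dz$, where $\varphi$ is the normal density. So $h_1(x+y)\le e^{-y^2/2}h_1(x)$ for $x,y\ge0$, and $ce^{-x^2}\le h_1(x)\le e^{-x^2/2}$.

By \eqref{eqn:tau}, $\theta/\rho=\tau/h_1$. If $\tau\le1$, this gives $\rho\ge c$ and $\tau\asymp\theta$. If $\tau\ge1$, it gives $\theta\ge1/2$ and $e^{\tau^2/2}\le1/\rho\le Ce^{2\tau^2}$. This proves part 1. Part 2 follows from $h_2=2\int_0^\infty h_1(\tau+y)\,dy\le\sqrt{2\pi}\,h_1$.

For part 3, let $x$ and $g$ be corresponding entries of $X$ and $G$. Then $\E(g-x)^2=\psi$, and $\E\,x(g-x)=-\rho\tau^2+\theta\tau h_1=0$. Hence $1-\psi=\E x^2$. This is at least $\rho\tau^2$, and also at least $\E\min\{g^2,\tau^2\}\ge c\min\{1,\tau^2\}$.
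\end{proof}

\begin{lemma}
\label{lem:sizes}
If \eqref{eqn:A1} holds with $\alpha$ sufficiently small, then
$$2m\le d\le\Delta,\qquad N\rho\tau^2\le2\Delta,\qquad(1+\tau^2)\sqrt{q_\star}\log m\le C\Delta.$$
\end{lemma}
\begin{proof}
By \eqref{eqn:small} and Lemma \ref{lem:scalar}, $d\le6rm\le24\alpha^2\theta^2N\le N(1-\psi)/2$. Therefore
$$N-q_\star\ge N(1-\psi)/2\ge\max\{d,N\rho\tau^2/2\}.$$
Also $q_\star\ge d+N\rho\tau^2$, which proves the first two claims.

If $q_\star\le N/2$, then $\Delta=q_\star\ge2m$, and the third claim follows from $1+\tau^2\le C\log m$. Otherwise $\psi\ge1/4$, so $\rho\ge c$, $\tau\le C$ and $\kappa\le C\theta^2$. Using \eqref{eqn:small} again,
$$\Delta\ge cN\theta^2\ge cN\kappa\ge cm\log m\ge c\sqrt{q_\star}\log m.\qedhere$$
\end{proof}

We write $o(\Delta)$ for any quantity of absolute value at most $C\Delta/\sqrt{\log m}$. By Bernstein's inequality, with probability at least $1-m^{-12}$,
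\begin{equation}
|k-\rho N|\le C\big(\sqrt{\rho N\log m}+\log m\big).
\label{eqn:k}
\end{equation}
On this event, Lemma \ref{lem:sizes} and $\rho N\le q_\star$ give
\begin{equation}
(1+\tau^2)\big(|k-\rho N|+u\big)=o(\Delta).
\label{eqn:negl}
\end{equation}

The next lemma compares $X$ with a Gaussian matrix. It is the source of the formula for $\lambda_\star$.

\begin{lemma}
\label{lem:gauss}
Let $Y$ be either $X/\theta$ or $\tau\Xi/\theta$. If $f$ is convex and $\ell$-Lipschitz for the Frobenius norm, then for all $v\ge0$,
\begin{equation}
\E e^{vf(Y)}\le\exp\big(v\,\E f(G)+v^2\ell^2/2\big).
\label{eqn:mgf}
\end{equation}
If $\Gamma$ is fixed and $\Gamma^\perp$ is $\gamma$-constrained, then with probability at least $1-m^{-30}$,
\begin{equation}
\begin{aligned}
\|\PG Y\|&\le s+\sqrt{2u},&\|\PGp Y\|_\infty&\le\sqrt{2u\gamma},\\
\|\PGp Y\|_F&\le\sqrt{\dim\Gamma^\perp}+\sqrt{2u},\quad&|\ip Y{UV^*}|&\le\sqrt{2ur}.
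\end{aligned}
\label{eqn:good}
\end{equation}
\end{lemma}
\begin{proof}
Let $x$ be an entry of $X$. For $0\le y\le\tau$, equation \eqref{eqn:tau} and the fact that $h_1$ is $1$-Lipschitz give
\begin{align*}
\E(|x|-y)_+&=\rho(\tau-y)+\theta\big(h_1(y)-h_1(\tau)\big)\\
&=\theta h_1(y)-\rho y\le\theta h_1(y/\theta)=\E(|\theta g|-y)_+.
\end{align*}
For $y>\tau$ the left side is zero. The even part of a convex function on $\R$ is a constant plus a nonnegative mixture of the functions $(|\cdot|-y)_+$. Since $x$ and $\theta g$ are symmetric, $\E\phi(x)\le\E\phi(\theta g)$ for every convex $\phi$.

Replacing the independent entries one at a time gives $\E\phi(X/\theta)\le\E\phi(G)$ for convex functions of matrices. By Jensen's inequality the same holds for $\tau\Xi/\theta$, because $\tau\Xi=\E[X\mid\Xi]$. Take $\phi=e^{vf}$ and apply Gaussian concentration \cite[Theorem 5.5]{BLM} to obtain \eqref{eqn:mgf}.

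It follows that $f(Y)\le\E f(G)+\ell\sqrt{2u}$ except with probability $e^{-u}$. Now $\E\|\PG G\|\le\E\|G\|\le s$, by Jensen's inequality and \cite[Theorem II.13]{DS}. Each entry of $\PGp Y$ is a $\sqrt\gamma$-Lipschitz linear function of $Y$. A union bound over $2N+4$ functions gives \eqref{eqn:good}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:correct}}

We prove the dual inequality by symmetrization and contraction. This use of the two tools to sample an $\ell_1$ norm follows Talagrand \cite{Tal}.

Set $a_1=12/\lambda_\star$ and $a_2=6\sqrt{\rho N+u}$, and define
$$K=\{W\in\Gamma:\|W\|\le a_1,\ \|W\|_F\le a_2\},\qquad\sigma_K(H)=\max_{W\in K}\ip WH.$$
Let $\mathcal B$ be the unit ball of the norm $\frac\theta2\|H\|_1+\sigma_K(H)$. Write $\omega_{ij}=|\Xi_{ij}|$, and put
$$Z=\sup_{H\in\mathcal B}\sum_{ij}(\omega_{ij}-\rho)|H_{ij}|.$$

\subsubsection{Bounding $Z$}

Let $\varepsilon_{ij}$ be independent random signs. By symmetrization,
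$$\E e^{uZ}\le\E\exp\Big(2u\sup_{H\in\mathcal B}\sum_{ij}\varepsilon_{ij}|\omega_{ij}H_{ij}|\Big).$$
The contraction principle \cite[Theorem 11.6]{BLM} says that a nondecreasing convex function of $\sup_t\sum_i\varepsilon_i|t_i|$ has expectation at most that of the same function of $\sup_t\sum_i\varepsilon_it_i$. We apply it conditionally on $\omega$. As $(\varepsilon_{ij}\omega_{ij})$ has the law of $\Xi$, we obtain
$$\E e^{uZ}\le\E\exp\Big(2u\sup_{H\in\mathcal B}\ip\Xi H\Big).$$
Splitting $\Xi=\PGp\Xi+\PG\Xi$ shows that this supremum is at most $\max\{M_0,M_1,M_2\}$, where
$$M_0=\frac2\theta\|\PGp\Xi\|_\infty,\qquad M_1=\frac{\|\PG\Xi\|}{a_1},\qquad M_2=\frac{\sqrt k}{a_2}.$$
With $Y=\tau\Xi/\theta$, we have $M_0=2\|\PGp Y\|_\infty/\tau$ and $M_1=\|\PG Y\|/(12s)$. Since $u\le15s^2$, inequality \eqref{eqn:mgf} gives
\begin{align*}
\E e^{2uM_0}&\le2N\exp(8u^2\gamma/\tau^2)\le2Ne^{u/2},\\
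\E e^{2uM_1}&\le\exp\big(u/6+u^2/(72s^2)\big)\le e^{u/2}.
\end{align*}
For $v=u/(8(\rho N+u))$, we have $2uM_2\le vk+u^2/(va_2^2)=vk+2u/9$ and $\E e^{vk}\le e^{2v\rho N}\le e^{u/4}$. So $\E e^{2uM_2}\le e^{u/2}$ as well. By Markov's inequality,
$$\Pr[Z>1]\le(2N+2)e^{-u/2}\le4m^{-18}.$$

\subsubsection{Decomposing $E$}

Suppose that $Z\le1$. By homogeneity, every $H$ satisfies $\|\PO H\|_1\le(\rho+\theta/2)\|H\|_1+\sigma_K(H)$, that is,
\begin{equation}
\frac\theta2\|H\|_1\le\|\POp H\|_1+\sigma_K(H).
\label{eqn:support}
\end{equation}
The right side vanishes on $\Gamma^\perp\cap\Omega$, so this intersection is trivial. The two sides of \eqref{eqn:support} are the support functions of the compact convex sets
$$\{E:\|E\|_\infty\le\theta/2\}\qquad\text{and}\qquad\{F\in\Omega^\perp:\|F\|_\infty\le1\}+K.$$
Hence the first set lies in the second. Scaling by $b$ proves the lemma.\qed

\subsection{Proof of Lemma \ref{lem:upper}}

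Choose $\beta>0$ small in terms of $\eta$, and then $\alpha$ small in terms of $\beta$. Let $\mathcal G$ be the event that, with $\Gamma=T^\perp$, the conclusion of Lemma \ref{lem:correct} holds and \eqref{eqn:good} holds for both choices of $Y$. Then $\Pr[\mathcal G^c]\le5m^{-18}$.

\subsubsection{Constructing the certificate}

Put
$$X'=X+\beta\tau\Xi,\qquad t=(1+\beta)\tau/\lambda,\qquad E=tUV^*-\PT X'.$$
The extra term in $X'$ leaves a margin of $\beta\tau$ for the entries off $\Omega$. On $\mathcal G$, conditions \eqref{eqn:A1} and \eqref{eqn:A2}, together with $\kappa\asymp\tau^2$, give $\|E\|_\infty\le C\alpha\theta\tau$. Write $E=F+W$ as in Lemma \ref{lem:correct}, so that $b\le C\alpha\tau<\beta\tau$. Define
$$\Lambda=X'+F=tUV^*+\PTp X'-W.$$
The first expression gives $\PO\Lambda=t\lambda\Xi$ and $\|\POp\Lambda\|_\infty\le\tau+b<t\lambda$. The second gives $\PT\Lambda=tUV^*$ and
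$$\|\PTp\Lambda\|\le(1+\beta)\theta(s+\sqrt{2u})+C\alpha\theta s<\frac{(1+\beta)\theta s}{1-\eta}\le t.$$
Thus $\Lambda/t$ is a strict certificate.

\subsubsection{Bounding $\|G-\Lambda\|_F$}

By \eqref{eqn:good} and $\dim T\le r(m+n)$,
\begin{align*}
\|E\|_F^2&\le t^2r+4t\sqrt{2ur}+(1+\beta)^2\big(\sqrt{r(m+n)}+\sqrt{2u}\big)^2\\
&\le(1+C\beta)d_\lambda+Cu/\beta.
\end{align*}
By Lemmas \ref{lem:correct} and \ref{lem:sizes}, $\|W\|_F^2\le C\alpha^2\tau^2(\rho N+u)\le C\alpha^2\Delta$. Therefore
$$\|F\|_F^2\le(1+\beta)\|E\|_F^2+(1+\beta^{-1})\|W\|_F^2\le(1+C\beta)d_\lambda+\beta\Delta.$$
Let $R=\POp(G-X)$. Since $F\in\Omega^\perp$ and $\|F\|_\infty\le\beta\tau$, on $\mathcal G$ we have
\begin{equation}
\|G-\Lambda\|_F^2\le\|G-X'\|_F^2+2\beta\tau\|R\|_1+(1+C\beta)d_\lambda+\beta\Delta.
\label{eqn:dist}
\end{equation}

\subsubsection{Bounding $\delta(\D_\lambda)$}

By Markov's inequality, with probability at least $1-m^{-11}$ the matrix $\Xi$ satisfies both \eqref{eqn:k} and $\Pr[\mathcal G^c\mid\Xi]\le m^{-4}$. Fix such a $\Xi$. As $\mathcal G$ occurs for some $G$, a strict certificate exists and $T\cap\Omega=\{0\}$.

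The expectation over $G$ of the first two terms on the right of \eqref{eqn:dist} is
$$k\big(1+(1+\beta)^2\tau^2\big)+(N-k)(h_2+2\beta\tau h_1).$$
By \eqref{eqn:tau}, \eqref{eqn:negl} and Lemma \ref{lem:sizes}, this equals
$$N\psi+(4\beta+\beta^2)N\rho\tau^2+o(\Delta)\le N\psi+C\beta\Delta.$$
On $\mathcal G$, each $H\in\D_\lambda$ satisfies
$$\Phi(H)\le2\ip{G-\Lambda}H-\|H\|_F^2\le\|G-\Lambda\|_F^2.$$
Off $\mathcal G$ we use $\Phi(H)\le\|G\|_F^2$. By Cauchy--Schwarz, this part contributes at most $(N+1)m^{-2}\le2$ to the expectation. Altogether,
$$\delta(\D_\lambda)\le N\psi+(1+C\beta)d_\lambda+C\beta\Delta,$$
which proves the lemma.\qed

\subsection{Proof of Lemma \ref{lem:lower}}

Again choose $\beta$ small in terms of $\eta$, and $\alpha$ small in terms of $\beta$. With probability at least $1-m^{-11}$, the matrix $\Xi$ satisfies \eqref{eqn:k} and $|\ip{\tau\Xi}{UV^*}|\le\sqrt{2ur}$. Fix such a $\Xi$. We construct a good direction in each cone and show that the two are nearly orthogonal.

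\subsubsection{A direction in $\D_L$}

Let $j=\lceil r/\beta\rceil$ and $l=\lceil1/\beta\rceil$. By \eqref{eqn:small}, we may assume $r+jl+1\le\beta n$. Let $\sigma_i$ be the singular values of $\PTp G$ in decreasing order, with singular vectors $x_i,y_i$.

In suitable bases, $\PTp G$ is a standard Gaussian matrix of size $(m-r)\times(n-r)$. Its singular values have the law of those of a square bidiagonal matrix $B$ with diagonal $\chi_{m-r},\chi_{m-r-1},\dots$ and superdiagonal $\chi_{n-r-1},\chi_{n-r-2},\dots$, where the entries are independent chi variables \cite{DE}. Divide the first $jl$ indices into $j$ consecutive blocks of length $l$, and let $z_i$ be their normalized indicator vectors. Since $\E\chi_a\ge\sqrt{a-1}$, Ky Fan's maximum principle gives
$$\E\sum_{i\le j}\sigma_i\ge\sum_{i\le j}\E\,z_i^*Bz_i\ge j\sqrt{1-\beta}\,\big(\sqrt m+(1-\beta)\sqrt n\big)\ge(1-2\beta)js.$$

Let $G_T$ be the projection of $G$ onto the orthogonal complement of $UV^*$ in $T$, a space of dimension $r(m+n-r)-1$. Define
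$$H_L=G_T-sUV^*+(1-\beta)\frac{rs}{j}\sum_{i\le j}x_iy_i^*.$$
Then $\ip{UV^*}{H_L}+\|\PTp H_L\|_*=-\beta rs$, so $H_L\in\D_L$. The three summands are orthogonal, and $d=r(m+n)+rs^2$. Hence
\begin{equation}
\begin{aligned}
\E_G\Phi(H_L)&\ge r(m+n-r)-1-rs^2+2(1-3\beta)rs^2-\beta rs^2\\
&\ge d-C\beta\Delta.
\end{aligned}
\label{eqn:HL}
\end{equation}
Moreover $\E_G\|H_L\|_F^2\le2d$. Finally, $\E_GH_L=-sUV^*$, because the other two summands are odd functions of $G$.

\subsubsection{A direction in $\D_S$}

Assume here that $\rho N\ge\sqrt m$. Then \eqref{eqn:k} gives $k\ge\rho N/2$ and $(k-\rho N)^2\le C\rho N\log m$. Let $R=\POp(G-X)$ and $A=\|R\|_1$. Let $G_\Omega$ be the projection of $G$ onto the orthogonal complement of $\Xi$ in $\Omega$. Define
$$H_S=G_\Omega+R-\frac Ak\,\Xi.$$
Then $\ip\Xi{H_S}+\|\POp H_S\|_1=0$, so $H_S\in\D_S$.

Put $v=\E_G(A-k\tau)^2/k$. The variable $A$ has mean $(N-k)h_1$ and variance at most $Nh_2$. By \eqref{eqn:tau},
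$$k\tau-(N-k)h_1=(k-\rho N)(\tau+h_1).$$
Lemma \ref{lem:scalar} now gives $v\le C(1+\tau^2)\log m=o(\Delta)$. Since $A$ is independent of $\PO G$,
\begin{equation}
\begin{aligned}
\E_G\Phi(H_S)&=k-1+(N-k)(h_2+2\tau h_1)-\E_GA^2/k\\
&=k(1+\tau^2)+(N-k)h_2-1-v=N\psi+o(\Delta).
\end{aligned}
\label{eqn:HS}
\end{equation}
Similarly,
\begin{equation}
\E_G\|H_S+\tau\Xi\|_F^2=k-1+(N-k)h_2+v\le CN\rho(1+\tau)+o(\Delta).
\label{eqn:rest}
\end{equation}

\subsubsection{Combining the two directions}

It suffices to find $H\in\D_S+\D_L$ with $\E_G\Phi(H)\ge q_\star-C\beta\Delta$. If $\rho N<\sqrt m$, then $N\psi\le C\sqrt m\log m\le\beta\Delta$, and $H=H_L$ works by \eqref{eqn:HL}. If $\rho N\ge\sqrt m$ and $d\le\beta\Delta$, then $H=H_S$ works by \eqref{eqn:HS}.

In the remaining case, Lemma \ref{lem:sizes} and \eqref{eqn:small} give
$$\beta N\rho\tau^2\le2\beta\Delta<2d\le C\alpha^2N\tau^2.$$
So $\rho\le C\alpha^2/\beta$, and by taking $\alpha$ small we ensure $\tau\ge\beta^{-2}$. The right side of \eqref{eqn:rest} is then at most $C\beta^2\Delta$. Consequently,
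\begin{align*}
|\E_G\ip{H_S}{H_L}|&\le|\E_G\ip{H_S+\tau\Xi}{H_L}|+s|\ip{\tau\Xi}{UV^*}|\\
&\le C\beta\sqrt{\Delta d}+\sqrt{2ud}\le C\beta\Delta.
\end{align*}
As $\Phi(H_S+H_L)=\Phi(H_S)+\Phi(H_L)-2\ip{H_S}{H_L}$, the choice $H=H_S+H_L$ works.\qed

\subsection{Proofs of Theorem \ref{thm:random} and Corollary \ref{cor:fixed}}

First, under the hypotheses of Lemma \ref{lem:upper}, the program succeeds with probability at least $1-m^{-10}$ whenever
\begin{equation}
q\ge N\psi+(1+\eta)d_\lambda+\eta\Delta.
\label{eqn:general}
\end{equation}
Indeed, condition on a $\Xi$ for which that lemma holds. Then $w=q-\delta(\D_\lambda)\ge\eta(d_\lambda+\Delta)/2$, and $\delta(\D_\lambda)+w\le q_\star+5w/\eta$. By Lemma \ref{lem:sizes}, $\Delta\ge\Delta^2/q_\star\ge c\log^2m$. The exceptional probability in Fact \ref{fact:kin} is thus at most $4\exp(-c\eta^2\log^2m)\le m^{-11}$. Now apply Lemma \ref{lem:cones}.

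\begin{proof}[Proof of Theorem \ref{thm:random}]
Take $\eta=\epsilon/5$ and $\lambda=(1-\eta)\lambda_\star$. Since $\theta\lambda\asymp\sqrt{\kappa/m}$, conditions \eqref{eqn:mu} and \eqref{eqn:rank} imply \eqref{eqn:A1} and \eqref{eqn:A2} with $\alpha=C\sqrt{c_\epsilon}$. Lemma \ref{lem:sizes} gives $0<q_\star<N$. We have $\tau/\lambda\le s/(1-\eta)$ and $\eta\le1/10$, so
$$(1+\eta)d_\lambda\le\frac{1+\eta}{(1-\eta)^2}\,d\le d+4\eta\Delta.$$
Hence $q\ge q_\star+\epsilon\Delta$ implies \eqref{eqn:general}, which proves part 1.

For part 2, Lemma \ref{lem:lower} gives $w=\delta(\D_S+\D_L)-q\ge\epsilon\Delta/2$. Also $\delta(\D_S+\D_L)+w\le q_\star+2w$. The exceptional probability in Fact \ref{fact:kin} is again at most $m^{-11}$, and Lemma \ref{lem:cones} gives failure for every $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
By Lemma \ref{lem:trim}, we may raise the density to $\bar\rho=\rho+r/n\ge m^{-2}$. Choose $\rho_0$ and $C_r$ so small that $\tau(\bar\rho)\ge4$. Then $m^{-1/2}\le\lambda_\star/2$, and \eqref{eqn:A1} and \eqref{eqn:A2} hold with $\alpha=C\sqrt{C_r}$. Take $\eta=1/2$. Since $rm\le N\bar\rho$, Lemma \ref{lem:scalar} bounds the right side of \eqref{eqn:general} by $CN\bar\rho\log(1/\bar\rho)$. Decreasing $\rho_0$ and $C_r$ further makes this at most $N/2$.
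\end{proof}

\section{Deterministic Reduction: Proof of Theorem \ref{thm:det}}
\label{sec:det}

\subsection{Preliminaries}

We first give a criterion that does not involve $\nu$ and can be checked for any given $Q$.

\begin{lemma}
\label{lem:detgen}
Let $\alpha$ be a sufficiently small numerical constant, and let $0<\lambda\le\lambda_\star/2$. Suppose that $Q$ is fixed, that $T\cap Q^\perp=\{0\}$, and that $T+Q^\perp$ is $(\alpha^2\kappa/\log m)$-constrained. Suppose also that some $\Lambda_0\in Q$ satisfies
$$\PT\Lambda_0=UV^*,\qquad\|\PTp\Lambda_0\|\le1/4,\qquad\|\Lambda_0\|_\infty\le\alpha\theta\lambda.$$
Then \eqref{eqn:cpcp} succeeds with probability at least $1-m^{-10}$.
\end{lemma}
\begin{proof}
The hypotheses imply \eqref{eqn:A1}, so $m$ is large. Apply Lemmas \ref{lem:correct} and \ref{lem:gauss} with $\Gamma=Q\cap T^\perp$ and $Y=\tau\Xi/\theta$. With the stated probability, $T$, $\Omega$ and $Q^\perp$ are independent, and
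$$\lambda\|\PG\Xi\|\le\frac{s+\sqrt{2u}}{2s}\le\frac35,\qquad\|\PGp\Xi\|_\infty\le C\alpha\theta.$$
Decompose $E=\Lambda_0-\lambda\PGp\Xi$ as $F+W$, with $b\le C\alpha\lambda$. Set
$$\Lambda=\lambda\Xi+F=\Lambda_0+\lambda\PG\Xi-W\in Q.$$
Then $\PO\Lambda=\lambda\Xi$ and $\|\POp\Lambda\|_\infty\le b<\lambda$. Also $\PT\Lambda=UV^*$ and $\|\PTp\Lambda\|\le1/4+3/5+C\alpha<1$. Lemma \ref{lem:dual} applies.
\end{proof}

\subsection{Verifying the hypotheses of Lemma \ref{lem:detgen}}

For the last assertion of Theorem \ref{thm:det}, choose $\rho_0$ with $\tau(\rho_0)\ge4$, and use Lemma \ref{lem:trim} to assume $\rho=\rho_0$. For both choices of the weight we then have $\lambda\le\lambda_\star/2$ and $\theta\lambda\asymp\sqrt{\kappa/m}\le C$. Conditions \eqref{eqn:A1} and \eqref{eqn:A2} hold with $C\sqrt{C_r}$ in place of $\alpha$. With $\zeta=\nu p/n$, we also have $r\zeta\le CC_r\theta\lambda$.

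Expanding in a $\nu$-coherent basis and using Cauchy--Schwarz gives
\begin{equation}
\|Z\|\le\sqrt\zeta\,\|Z\|_F\qquad\text{for all }Z\in Q^\perp.
\label{eqn:flat}
\end{equation}
By duality, $\|\PQp M\|_F\le\sqrt\zeta\,\|M\|_*$ for every $M$.

\paragraph{Controlling $T+Q^\perp$.}
Matrices in $T$ have rank at most $2r$, so $\|\PQp\PT\|^2\le2r\zeta\le1/4$. Thus $T\cap Q^\perp=\{0\}$. Stacking orthonormal bases of the two spaces gives a Gram matrix with least eigenvalue at least $1/2$. As in \cite[Lemma 10]{GMWM}, it follows that
$$\|\P_{T+Q^\perp}e_ie_j^*\|_F^2\le2\|\PT e_ie_j^*\|_F^2+2\zeta\le CC_r\frac{\kappa}{\log m}.$$
In the last step we used $\zeta\le CC_r\sqrt{\kappa/m}$ and $\sqrt\kappa\ge\theta\ge m^{-1/3}$.

\paragraph{Controlling $\Lambda_0$.}
On $Q^\perp$, the operator $\PQp\PTp$ has least eigenvalue at least $3/4$. So some $Z\in Q^\perp$ satisfies
$$\PQp\PTp Z=\PQp(UV^*),\qquad\|Z\|_F\le\tfrac43\sqrt\zeta\,r.$$
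Put $\Lambda_0=UV^*-\PTp Z$. It lies in $Q$, and $\PT\Lambda_0=UV^*$. By \eqref{eqn:flat},
$$\|\PTp Z\|_\infty\le\|\PTp Z\|\le\|Z\|\le\tfrac43r\zeta\le CC_r\theta\lambda.$$
For sufficiently small $C_r$, all hypotheses of Lemma \ref{lem:detgen} hold. This proves Theorem \ref{thm:det}.\qed

\section{Limits of Recovery: Proof of Theorem \ref{thm:limits}}
\label{sec:limits}

By Lemma \ref{lem:dual}, it suffices in each part to show that $Q$ contains no certificate.

\subsection{The rank condition}

We adapt the block example of Cand\`es and Tao \cite{CT}. Let the columns of $V$ be the normalized indicators of $r$ disjoint blocks of size $l$, the first being $\{1,\dots,l\}$. Let $U$ consist of the first $r$ vectors of the discrete cosine basis. Its entries have magnitude at most $\sqrt{2/m}$, and its first column is constant and positive. Then $L_0=UV^*$ satisfies \eqref{eqn:mu} with $\mu r=2n/l$.

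Any certificate has $\Lambda V=U$, so $\sum_{j\le l}\Lambda_{ij}>0$ for every row $i$. If exactly half of $\Xi_{i1},\dots,\Xi_{il}$ equal $-1$, then this sum is at most zero, for every $\lambda$. For a given row, that event has probability
$$\binom l{l/2}\Big(\frac\rho2\Big)^{l/2}\Big(1-\frac\rho2\Big)^{l/2}\ge\frac{(1-\theta^2)^{l/2}}{\sqrt{2l}}\ge\frac{e^{-\kappa l/2}}{\sqrt{2m}}\ge\frac{m^{-3/4}}2.$$
Here we used $-\log(1-x)\le x\log(e/(1-x))$ and $1-\theta^2\ge\rho$. The $m$ rows are independent, which proves part 1.\qed

\subsection{The coherence condition}

Let $\bar\lambda=\sqrt{2/(\rho m)}\le1/2$. A certificate has $\|\Lambda\|\le1$, so $\lambda^2k\le\|\Lambda\|_F^2\le n$. When $k>\rho N/2$, this excludes all $\lambda\ge\bar\lambda$.

Put $l=\min\{n,\lfloor r/(2\bar\lambda)\rfloor\}\ge1$. The hypotheses give $\nu pl\ge16n$. Let $M=\pm\sum_{i\le l}e_ie_i^*$, with the sign chosen so that $\ip M{UV^*}\ge0$. Then $Z=UV^*+M$ satisfies $\|Z\|\le2$ and $\|Z\|_F^2\ge l$. For $\lambda<\bar\lambda$, every certificate has
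$$\ip\Lambda Z\ge r-\lambda l>0.$$
It is therefore enough to construct a $\nu$-coherent subspace $Q^\perp$ of dimension $p$ that contains $Z$.

Let $\Pi_1,\dots,\Pi_n$ be the $n\times n$ cyclic shift matrices, padded with zero rows and divided by $\sqrt n$. They are orthonormal and have spectral norm $n^{-1/2}$. For $i\le p$, choose $A_i\in\mathrm{span}\{\Pi_{2i-1},\Pi_{2i}\}$ orthogonal to $Z$, with $\|A_i\|_F=1$. Then $\|A_i\|\le\sqrt{2/n}$. Define
$$B_i=A_i-\frac1p\sum_{j\le p}A_j+\frac{Z}{\sqrt p\,\|Z\|_F}.$$
The $B_i$ are orthonormal, and their sum is a nonzero multiple of $Z$. Moreover,
$$\|B_i\|\le\sqrt{8/n}+2/\sqrt{pl}\le\sqrt{\nu/n}.$$
Their span is the required subspace.\qed

\end{document}
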